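# A necessary and sufficient condition for polynomial energy decay for linearized gravity in Schwarzschild

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Blue and Wang proved that, for weighted initial data, the energy of Regge–Wheeler and Zerilli fields decays as $t^{-2}$ and the fields decay as $t^{-3/2}$ at bounded radius. For every $p>0$, we determine exactly which finite energy data give energy decay $t^{-p}$. The criterion follows from a two-sided estimate, uniform in the angular frequency and with no loss of derivatives or weights. It involves the error of the best approximation of the data by polynomials in $1/r$, and the energy near the rays that converge to the photon sphere. As an application, the rate $t^{-3/2}$ improves to $t^{-7/2}$ for the same weight, and this is optimal.

## 1. Introduction

The exterior $r>2M$ of a Schwarzschild black hole carries the metric
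$$g=-\Big(1-\frac{2M}r\Big)dt^2+\Big(1-\frac{2M}r\Big)^{-1}dr^2+r^2d\sigma_{S^2}.$$
We choose units with $27M^2=1$. Let $y=r^*$ be the tortoise coordinate vanishing at $r=3M$. Put $\varsigma=\operatorname{sgn}y$ and
$$x=\frac1r,\qquad x_H=\frac1{2M},\qquad h=(1-3Mx)\sqrt{1+6Mx},\qquad a=x^2(1-2Mx)=1-h^2 .$$
Thus $dx=-a\,dy$. A prime denotes $\partial_x$, and $T=\partial_t$.

The odd and even parity perturbations of $g$ are described by the equations of Regge–Wheeler [21] and Zerilli [23]. Decay for these was proved by Dafermos–Holzegel–Rodnianski [6], Hung–Keller–Wang [14] and Johnson [15]. Andersson–Blue–Wang [1] obtained the rates $t^{-2}$ for the energy, $t^{-4}$ for the energy of $T\psi$, and $t^{-3/2}$ for $\psi$ at bounded radius. They suggested that the last rate could be raised to $t^{-7/2}$, and ultimately to Price's rate $t^{-7}$.

Much is known for data with prescribed behaviour at infinity. For scalar waves, sharp forms of Price's law are due to Angelopoulos–Aretakis–Gajic [2, 3] and Hintz [12]. Tails produced by slowly decaying data are studied by Gajic–Kehrberger [11], Luk–Oh [17] and Aretakis [4]. For linearized gravity, Donninger–Schlag–Soffer [10] proved local decay $t^{-6}$ for the Regge–Wheeler equation. Ma–Zhang [18] proved Price's law with global asymptotics for the Teukolsky equation, and indicated an extension to equations with potentials. Trapping forces a loss of regularity in uniform decay estimates [22], and a logarithmic loss suffices for integrated decay [19].

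These decay theorems give sufficient conditions, and lower bounds for data with a specified leading term. In this paper we give a condition that is both necessary and sufficient, for all finite energy data and all polynomial rates. We know of no earlier result of this kind on a black hole.

### 1.1. Regge–Wheeler and Zerilli equations

Both equations have the form $\Box_g\psi=V_g\psi$, where, on the $\ell$-th spherical harmonics,
$$V_g^{RW}=-\frac{8M}{r^3},\qquad V_g^{Z}=-\frac{8M}{r^3}\,\frac{(2\bar\lambda+3)(2\bar\lambda r+3M)r}{4(\bar\lambda r+3M)^2},\qquad 2\bar\lambda=(\ell-1)(\ell+2).$$
Throughout, $\psi$ solves either equation and is supported on $\ell\ge2$. Each spherical harmonic coefficient $\Psi$ of $r\psi$, called a *mode*, satisfies
$$\Psi_{tt}-\Psi_{yy}+aU\Psi=0,\qquad U=\lambda^2+W,\quad \lambda^2=\ell(\ell+1),\quad W=2Mx+r^2V_g. \tag{1.1}$$

### 1.2. Statement of main results

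Let $\Sigma_\tau$ be the level sets of $\tau=t-|y|$. Each consists of two null cones, which start at $r=3M$ and end at the horizon and at null infinity. In the coordinates $(\tau,x)$, equation (1.1) is
$$\mathcal L\Psi=\mathcal D\,T\Psi,\qquad \mathcal Lf=-(af')'+Uf,\qquad \mathcal Df=\varsigma f'+(\varsigma f)'. \tag{1.2}$$
The datum of a mode is the single function $f=\Psi|_{\Sigma_0}$. Put
$$\|f\|^2=\int_0^{x_H}(a|f'|^2+U|f|^2)\,dx,\qquad \|f\|_N^2=\int_0^{x_H}(x^2|f'|^2+\lambda^2|f|^2)\,dx .$$
Summing $\|\Psi(\tau)\|^2$ and $\|\Psi(\tau)\|_N^2$ over the modes gives the $T$-energy $E(\tau)$ and the non-degenerate energy $E^N(\tau)$. We attach two quantities to a datum $f$ and a scale $R\ge1$.

**The approximation error.** Suppose $\|f\|_N<\infty$ and $f$ is analytic at $x=0$. As in [2], its *time integral* $f^{(1)}$ is the finite energy solution of the ODE $\mathcal Lf^{(1)}=\mathcal Df$. The *Newman–Penrose constant* $I_0[f]$ is the coefficient of $x^\ell\log x$ in $f^{(1)}$. If it vanishes, then $f^{(1)}$ is analytic at $0$, and we continue with $I_i[f]=I_{i-1}[f^{(1)}]$; see Section 2.3.

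Fix an integer $n\ge2$, and define a space $\mathcal P_R$ of finite energy data as follows.

* If $\ell\ge n$, then $e\in\mathcal P_R$ when $e$ is a polynomial in $1/r$ of degree at most $\ell$ for $r\ge R$.
* If $\ell<n$, then $e\in\mathcal P_R$ when $e$ is a polynomial in $1/r$ of degree at most $n$ for $r\ge R$, is constant for $y\le-R$, and has $I_i[e]=0$ for $0\le i<n-\ell$.

Set $d(f,R)=\inf_{e\in\mathcal P_R}\|f-e\|$.

**The trapped energy.** Let $s=\int_0^y(1+|h|)\,dy$ and $F_\pm=\varsigma e^{\mp i\lambda|s|}\partial_sf\in L^2(\mathbb R_s)$. With the unitary Fourier transform in $s$, set
$$\mathcal T(f,R)=\sum_\pm\int_{|\xi|\le\lambda e^{-R}}|\widehat F_\pm(\xi)|^2d\xi\quad\text{if }\lambda\ge e^R,\qquad \mathcal T(f,R)=0\quad\text{otherwise}.$$

The function
$$Q_n(R)=\sum_{\rm modes}\big(d(f,R)^2+\mathcal T(f,R)\big)$$
is non-increasing, and is computed from the data without solving the wave equation.

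**Theorem 1.1 (Two-Sided Energy Decay Estimate).** *Let $n\ge2$ and $0<p<2n+3$. For every solution with $E^N(0)<\infty$ and every $\tau\ge1$,*
$$\sup_{0\le\sigma\le\tau}(1+\sigma)^pE^N(\sigma)\ \sim\ E^N(0)+\sup_{1\le R\le\tau}R^pQ_n(R),$$
*with constants depending only on $n$ and $p$.*

For $p<7$ one may take $n=2$, and then no Newman–Penrose constants occur.

**Corollary 1.2 (Characterization of Decay Rates).** *Under the same assumptions, the following hold.*

(a) *$E^N(\tau)=O(\tau^{-p})$ if and only if $Q_n(R)=O(R^{-p})$.*

(b) *$E^N(\tau)\sim\tau^{-p}$ for large $\tau$ if and only if $Q_n(R)\sim R^{-p}$ for large $R$.*

(c) *If $\psi$ is supported on $\ell\ge L\ge2$ and $1\le p<2L+3$, then*
$$E^N(\tau)\lesssim(1+\tau)^{-p}\sum_{\rm modes}\Big(\int_1^\infty r^p|\partial_rf|^2dr+(\log\lambda)^p\|f\|_N^2\Big).$$

For pointwise decay, let $\Omega$ stand for the rotation fields, let $\partial_r$ be tangent to $\Sigma_0$, and put
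$$\mathbb I_{p,m}=\sum_{j+l\le m}\Big(\int_{\Sigma_0\cap\{r\ge1\}}r^p|(r\partial_r)^j\Omega^l\psi|^2\,dr\,d\sigma_{S^2}+E^N[T^j\Omega^l\psi](0)\Big).$$

**Theorem 1.3 (Optimal Pointwise Decay).** *Let $\psi$ be supported on $\ell\ge L\ge2$, let $0<p\le2L+5$, and let $k\ge0$. If $m\ge m(L,k)$, then for $\tau\ge1$ and $r\ge2M$,*
$$E^N[T^k\psi](\tau)\lesssim\frac{\mathbb I_{p,m}}{\tau^{p+2k}},\qquad r^{1/2}|T^k\psi|\lesssim\frac{\mathbb I_{p,m}^{1/2}}{\tau^{p/2+k}}\min\Big(1,\frac r\tau\Big)^{L+1/2}. \tag{1.3}$$
*The resulting rate for $\psi$ at bounded radius is optimal. For every $m$ and every positive function $\varepsilon(\tau)\to0$, some such solution with $\mathbb I_{p,m}<\infty$ fails to satisfy $\sup_{r\le1}|\psi|=O(\varepsilon(\tau)\tau^{-(p+2L+1)/2})$.*

**Remark 1.4.** The initial surface of [1] differs from a leaf $\Sigma_\tau$ only in a bounded range of $r$. Up to this change, the hypothesis of [1, Theorem 1.5] includes $\mathbb I_{2,m}<\infty$ for all $m$. For $p=L=2$, (1.3) gives $\tau^{-7/2}$ in place of $\tau^{-3/2}$. For $p=9$, $L=2$ it gives Price's rate $\tau^{-7}$, which for rapidly decaying data should be credited to [18]. We do not treat the higher radial derivatives that are also estimated in [1].

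### 1.3. Comment on the proof

Theorem 1.1 has the form of the direct and inverse theorems of Jackson and Bernstein in approximation theory. Besides standard facts, its proof uses only the Morawetz estimate of [1].

**Trapping.** We factor out the phase of the rays converging to $r=3M$, and estimate a modulated energy in the sense of Brenier [5]. The function $h$ appears for related reasons in Dolan–Ottewill [9] and Holzegel–Kauffman [13].

**Far region.** In flat space, a polynomial tail of degree at most $\ell$ radiates nothing at late times. This is the characteristic version of the channels of energy of Kenig–Lawrie–Liu–Schlag [16]. We prove an approximate version in Schwarzschild, uniformly in $\ell$. Conversely, a solution that vanishes at late times has data analytic in $1/r$, and so is very close to $\mathcal P_R$. An induction on scales combines these facts. Expansions at null infinity and Huygens' principle are also the basis of [17].

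Section 2 collects preliminaries, Section 3 treats trapping, and Section 4 proves the decay estimates.

## 2. Preliminaries

### 2.1. Notations

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants may depend on $n,p,L,k$, but never on $\ell$. Unless we sum explicitly, we work with one mode. Subscripts, as in $E_{r\le R}$, restrict the domain of integration.

The function $W=\sum_{i\ge1}W_ix^i$ is holomorphic and bounded near $[0,x_H]$, uniformly in $\ell$. Also $U\sim\lambda^2$, because with $z=Mx$,
$$U^{RW}=\lambda^2-6z,\qquad U^Z=\frac{2\bar\lambda^2(\bar\lambda+1)+6\bar\lambda^2z+18\bar\lambda z^2+18z^3}{(\bar\lambda+3z)^2}.$$
We have $a\sim e^{y/2M}$ for $y\le0$ and $a\sim\langle y\rangle^{-2}$ for $y\ge0$. Moreover $0<h_y\lesssim a$, $|h_{yy}|\lesssim a$, and
$$\gamma(y):=\int_0^yh\,dy=|y|+O(1).$$
Hardy's inequality gives $\|f/\langle y\rangle\|_{L^2(dy)}\lesssim\|f\|$. It follows that $C_c^\infty(\mathbb R_y)$ is dense for $\|\cdot\|$. We denote the inner product of this norm by $\langle\cdot,\cdot\rangle$.

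### 2.2. Energy estimates

A *global solution* is a solution of (1.1) on $\mathbb R^2$ whose conserved energy
$$\mathcal E=\int(|\Psi_t|^2+|\Psi_y|^2+aU|\Psi|^2)\,dy$$
is finite. Then $E(\tau)$ is non-increasing and at most $\mathcal E$. Solutions with $C_c^\infty$ Cauchy data are dense, and are smooth in $(\tau,x)$ up to $x=0$. This justifies the computations below.

**Lemma 2.1 (Extension).** *Every $f$ with $\|f\|<\infty$ is the trace on $\Sigma_0$ of a global solution with $\mathcal E=\|f\|^2$.*

*Proof.* For $f\in C_c^\infty$ and large $v$, solve the characteristic problem backwards in the two triangles $\{0\le t\le|y|,\ t+|y|\le v\}$, with data $f$ on $\Sigma_0$ and $0$ on $t+|y|=v$. Extend by zero. The resulting Cauchy data at $t=0$ have energy $\|f\|^2$. This linear isometry extends by density. ∎

We write $\Psi^{[\tau]}$ for this extension of $\Psi|_{\Sigma_\tau}$. It equals $\Psi$ in the future of $\Sigma_\tau$, and its total energy is $E(\tau)$.

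The Morawetz estimate [1, Theorem 1.3 and Remark 1.4], applied in both time directions, says that for each $Y>0$ and each global solution,
$$\int_{\mathbb R}\int_{-Y}^Y\big(|\Psi_y|^2+|\Psi|^2+y^2(|\Psi_t|^2+\lambda^2|\Psi|^2)\big)\,dy\,dt\le C_Y\,\mathcal E. \tag{2.1}$$
We also need the red-shift estimate and the $r^p$ estimate with $p=1$ of Dafermos–Rodnianski [7, 8].

**Lemma 2.2.** *There are $y_0<-2$, $R_0>1$, and a bounded weight $w\ge0$ with $w\sim1$ for $y\le y_0$ and $w=0$ for $y\ge y_0+1$, such that*
$$\frac d{d\tau}\int w|\Psi'|^2dx+cE^N_{y\le y_0}\le CE_{y_0\le y\le y_0+1}, \tag{2.2}$$
$$E^N(\tau)\lesssim e^{-c\tau}E^N(0)+E(\tau/2),\qquad \int_\tau^\infty E^N_{y\le y_0}\lesssim E^N(\tau), \tag{2.3}$$
$$\int_{\tau_1}^{\tau_2}E\,d\tau\lesssim\int_0^1x|\Psi'(\tau_1)|^2dx+\int_{\tau_1}^{\tau_2}E_{r\le R_0}\,d\tau. \tag{2.4}$$

*Proof.* Let $w\ge0$ be supported on one side of $y=0$. Multiplying (1.2) by $\varsigma w\bar\Psi'$ and dropping the outgoing flux gives
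$$\frac d{d\tau}\int w|\Psi'|^2dx+\frac\varsigma2\int\big((wa'-w'a)|\Psi'|^2+(wU)'|\Psi|^2\big)dx\le0 .$$
For (2.2), take $w=e^{-Cx}$ with $C$ large, cut off to a small neighbourhood of the horizon, where $a'<0$. Gronwall's inequality and (2.1) then give (2.3). For (2.4), take $w=x$, cut off to a small neighbourhood of $x=0$. There $wa'-w'a=x^2(1-4Mx)$ and $(wU)'=\lambda^2+O(x)$. ∎

### 2.3. Time integrals

Let $\mathcal S$ be the set of $f$ with $\|f\|_N<\infty$ that are analytic at $0$, and write $f=\sum f_jx^j$ there. Since
$$\int\mathcal Df\,\bar\varphi\,dx=2\int\varsigma f'\bar\varphi\,dx-2(f\bar\varphi)|_{y=0}, \tag{2.5}$$
the time integral of $f\in\mathcal S$ exists and is unique by the Riesz theorem. Finite energy forces $a\,\partial_xf^{(1)}\to0$ at the horizon. Hence for $y<0$,
$$\partial_yf^{(1)}=2(f(x_H)-f)+\int_x^{x_H}Uf^{(1)}dx, \tag{2.6}$$
and Hardy's inequality gives $\|f^{(1)}\|_N<\infty$. At $x=0$, with $f_{-1}=0$,
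$$(\mathcal Lf)_j=(\lambda^2-j(j+1))f_j+2M(j^2-1)f_{j-1}+\sum_{i=1}^jW_if_{j-i}. \tag{2.7}$$
The Frobenius exponents are $\ell$ and $-\ell-1$, and finite energy excludes the second. Let $\phi_\infty=x^\ell(1+O(x))$ solve $\mathcal L\phi_\infty=0$. Then $f^{(1)}-I_0[f]\phi_\infty\log x$ is analytic at $0$.

Let $\mathcal S_R$ consist of those $f\in\mathcal S$ that agree on $[0,1/R]$ with a function holomorphic near the disc $|x|\le1/R$. Put
$$\tilde f_j=R^{-j-1/2}f_j,\qquad |f|_R=\|f\|+\|e^{-y/R}f_y\|_{L^2(y<0)}+\sum_j(1+j)|\tilde f_j|.$$
In the next two lemmas, $R$ is large in terms of $n$.

**Lemma 2.3.** *Let $0\le i<n-\ell$, and let $f\in\mathcal S_R$ satisfy $I_j[f]=0$ for $j<i$. Then, with constants $\kappa_i\ne0$,*
$$R^{-\ell-i-3/2}I_i[f]=\kappa_i\tilde f_{\ell+i+1}+O(R^{-1}|f|_R).$$

*Proof.* By (2.7), $I_0[f]$ is $-\frac{2\ell+2}{2\ell+1}f_{\ell+1}$ plus a fixed combination of $f_1,\dots,f_\ell$. This is the case $i=0$.

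For $i\ge1$, put $e=R^{-1}f^{(1)}\in\mathcal S_R$. By (2.5),
$$R\|e\|\lesssim\|f\|+\|f'\|_{L^2(0,1/3M)}+\|\langle y\rangle f_y\|_{L^2(y<0)}\lesssim R|f|_R .$$
By (2.6) and Young's inequality, $\|e^{-y/R}e_y\|_{L^2(y<0)}\lesssim|f|_R$. For $j\ne\ell$, (2.7) gives
$$\Big|\tilde e_j-\frac{2(j+1)}{\lambda^2-j(j+1)}\tilde f_{j+1}\Big|\lesssim\sum_{l=1}^j(C/R)^l|\tilde e_{j-l}|. \tag{2.8}$$
Taking the $L^2(0,1/R)$ norm of $e$ shows that $|\tilde e_\ell|\lesssim\|e\|+\sum_{j\ne\ell}|\tilde e_j|$. Sum (2.8) with weights $1+j$ and absorb the right side. This gives $|e|_R\lesssim|f|_R$. Now apply the case $i-1$ to $e$, and use (2.8) with $j=\ell+i$. ∎

For $f\in\mathcal S_R$, define the remainder $f^\sharp$ by
$$f^\sharp=\sum_{j>\max(\ell,n)}f_j\,(x^j-R^{-j})\quad\text{on }x\le1/R .$$
If $\ell<n$, set also $f^\sharp=f-f|_{y=-R}$ on $y\le-R$. Elsewhere set $f^\sharp=0$.

**Lemma 2.4.** *If $\ell\ge n$, then $d(f,R)\le\|f^\sharp\|$. If $\ell<n$ and $I_i[f]=0$ for $i<n-\ell-1$, then*
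$$d(f,R)\lesssim|f^\sharp|_R+R^{-n-1/2}|I_{n-\ell-1}[f]|.$$

*Proof.* The first claim is immediate. For the second, let $w_j=R^{1/2}((Rx)^j-1)\mathbf 1_{x\le1/R}$ for $\ell<j\le n$, so that $|w_j|_R\lesssim1$. Put $e=cf^\sharp+\sum c_jw_j$.

The requirement $cf-e\in\mathcal P_R$ consists of $n-\ell$ successive linear conditions on $n-\ell+1$ numbers. So it has a non-zero solution $(c,c_j)$. Then $I_i[e]=cI_i[f]$ for $i<n-\ell$, and $\tilde e_j=c_j$. Lemma 2.3 gives
$$\sum|c_j|\lesssim|c|R^{-n-1/2}|I_{n-\ell-1}[f]|+R^{-1}\Big(|c||f^\sharp|_R+\sum|c_j|\Big).$$
Hence $c\ne0$. Take $c=1$ and use $d(f,R)\le\|e\|$. ∎

## 3. Integrated local energy decay and trapping

### 3.1. A modulated current

Write a solution as $\Phi=e^{i\lambda(t+\gamma)}\alpha$. Then
$$\alpha_{tt}-\alpha_{yy}+2i\lambda\big(\alpha_t-h\alpha_y-\tfrac12h_y\alpha\big)+aW\alpha=0 .$$
Multiply by twice the conjugate of the bracket and take real parts. The term containing $\lambda$ drops out, and
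$$\partial_tJ^0+\partial_yJ^1=2h_y|\alpha_y|^2+O\big(a|\alpha|(|\alpha|+|\partial\alpha|)\big). \tag{3.1}$$
Here $|\partial\alpha|^2=|\alpha_t|^2+|\alpha_y|^2$ and
$$J^0=|\partial\alpha|^2-2h\Re(\alpha_t\bar\alpha_y)-h_y\Re(\bar\alpha\alpha_t),\qquad J^1=h|\partial\alpha|^2-2\Re(\alpha_t\bar\alpha_y)+h_y\Re(\bar\alpha\alpha_y).$$
Direct computation gives
$$\begin{aligned}J^0\mp\varsigma J^1&=(1\mp|h|)|\alpha_t\pm\varsigma\alpha_y|^2-h_y\Re\big(\bar\alpha(\alpha_t\pm\varsigma\alpha_y)\big),\\ J^0-hJ^1&=a|\partial\alpha|^2+O(a|\alpha||\partial\alpha|).\end{aligned} \tag{3.2}$$
On $\Sigma_0$ we have $t+\gamma=|s|$. For a datum $\varphi=e^{i\lambda|s|}\alpha$, put
$$H[\varphi]=\int a(|\alpha_s|^2+|\alpha|^2)\,ds\lesssim\|\varphi\|^2 .$$

**Lemma 3.1.** $\big|\langle f,\varphi\rangle-2\int f_s\bar\varphi_s\,ds\big|\lesssim\|f\|\,\|\varphi\|^{1/2}H[\varphi]^{1/4}$.

*Proof.* We may assume that $f$ has compact support. The difference equals $\int(1-|h|)(Uf\bar\varphi-f_s\bar\varphi_s)\,ds$, and
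$$\lambda^2f\bar\varphi-f_s\bar\varphi_s=i\lambda\varsigma(f\bar\varphi)_s-(f_s+i\lambda\varsigma f)e^{-i\lambda|s|}\bar\alpha_s .$$
Integrate the first term by parts. All resulting integrals are $O(\|f\|H^{1/2})$. The boundary term at $s=0$ is $O(\lambda|f(0)||\alpha(0)|)$. The one-dimensional Sobolev inequality gives $|f(0)|^2\lesssim\lambda^{-1}\|f\|^2$ and $|\alpha(0)|^2\lesssim\lambda^{-1}\|\varphi\|H^{1/2}$. ∎

**Lemma 3.2 (Trapped Energy Persists).** *There is $c\in(0,1)$ such that $\mathcal T(f,R)\lesssim E(cR)+e^{-cR}E(0)$ for all $R\ge1$.*

*Proof.* Let $\Phi$ have datum $\varphi$. We first show that
$$\|\varphi\|^2-\|\Phi(\tau_1)\|^2\lesssim e^{C\tau_1}\big(H[\varphi]+\lambda^{-2}\|\varphi\|^2\big). \tag{3.3}$$
Let $w=e^{-C_1(t-\gamma)}\sim e^{-C_1\tau}$. For large $C_1$, (3.1) and (3.2) give
$$\partial_t(wJ^0)+\partial_y(wJ^1)\le Cwa|\alpha|^2 .$$
Integrate over $\{0\le\tau\le\tau_1,\ t+|y|\le v\}$, and let $\Gamma_v$ be the part of the boundary where $t+|y|=v$. Since $\int_{\Sigma_\tau}a|\alpha|^2dy\lesssim\lambda^{-2}\|\varphi\|^2$, (3.2) gives
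$$\int_{\Gamma_v}|\alpha_t-\varsigma\alpha_y|^2\lesssim e^{C\tau_1}\Big(H[\varphi]+\lambda^{-2}\|\varphi\|^2+\int_{\Gamma_v}a|\alpha|^2\Big).$$
The last integral tends to zero along a sequence $v\to\infty$, because $a|\alpha|^2$ is integrable on $0\le\tau\le\tau_1$. The left side of (3.3) is the limit of $\int_{\Gamma_v}(|\Phi_t-\varsigma\Phi_y|^2+aU|\Phi|^2)\,dy$. As $|\Phi_t-\varsigma\Phi_y|\le|\alpha_t-\varsigma\alpha_y|+\lambda a|\alpha|$, (3.3) follows.

Now let $\lambda\ge e^R$, and let $\Pi$ project onto the frequencies $|\xi|\le\lambda e^{-R}$. If $\Pi F_+\neq0$, take
$$\alpha=(i\lambda)^{-1}\Pi F_+/\|\Pi F_+\|_{L^2}$$
on $\Sigma_0$. Then $\|\varphi\|\lesssim1$ and $H[\varphi]\lesssim e^{-2R}$. Also $\int f_s\bar\varphi_s\,ds=\|\Pi F_+\|_{L^2}+O(e^{-R}\|f\|)$.

Apply Cauchy–Schwarz to the non-negative forms $E(\tau_1)$ and $E(0)-E(\tau_1)$. With (3.3), this gives
$$|\langle f,\varphi\rangle|\lesssim E(\tau_1)^{1/2}+e^{C\tau_1-R}\|f\|.$$
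Take $\tau_1=cR$ and use Lemma 3.1. Complex conjugation gives the bound for $F_-$. ∎

### 3.2. Integrated decay estimate

The next lemma is a form of the familiar logarithmic loss at the top of a barrier.

**Lemma 3.3.** *Let $\phi_{yy}+(\omega^2-aU)\phi=0$ with $\omega$ real, and put $\zeta=\omega^2/\lambda^2-1$. Then*
$$\omega^2\int_{-1}^1|\phi|^2dy\lesssim\log\Big(2+\frac1{|\zeta|+\lambda^{-1}}\Big)\mathcal M,\qquad \mathcal M=\int_{-2}^2\big(|\phi_y|^2+|\phi|^2+y^2(\omega^2+\lambda^2)|\phi|^2\big)dy .$$

*Proof.* Write $k^2=\omega^2-aU=\lambda^2(\zeta+h^2)-aW$. Multiplying the equation by a cutoff times $\bar\phi$ gives $|\omega^2-\lambda^2|\int_{-1}^1|\phi|^2\lesssim\mathcal M$. We may therefore assume that $|\zeta|+\lambda^{-1}$ is small.

Let $\eta=C(|\zeta|+\lambda^{-1})^{1/2}<\frac12$, with $C$ large. For $\eta\le|y|\le2$ we have $k\sim\lambda|y|$, $|k_y|\lesssim\lambda$ and $|k_{yy}|\lesssim\lambda/|y|$. The Liouville–Green error on this set is
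$$\int k^{-1/2}|(k^{-1/2})_{yy}|\,dy\lesssim(\lambda\eta^2)^{-1}\le1 .$$
Hence $k|\phi|^2+k^{-1}|\phi_y|^2$ varies by a bounded factor on each of the two intervals [20, Chapter 6]. Averaging over $1\le|y|\le2$ gives
$$\lambda^2|y||\phi|^2+|y|^{-1}|\phi_y|^2\lesssim\mathcal M\qquad(\eta\le|y|\le2). \tag{3.4}$$
This bounds the contribution of $\eta\le|y|\le1$.

Next, integrate over $[-\eta,\eta]$ the identities
$$\partial_y\big(y|\phi_y|^2+yk^2|\phi|^2+\Re\,\bar\phi\phi_y\big)=2|\phi_y|^2+y(k^2)_y|\phi|^2,$$
$$\partial_y\Re\,\bar\phi\phi_y=|\phi_y|^2-k^2|\phi|^2,\qquad \partial_y(\lambda y|\phi|^2)=\lambda|\phi|^2+2\lambda y\,\Re\,\bar\phi\phi_y .$$
All boundary terms are $O(\eta^2\mathcal M)$ by (3.4). The first identity bounds $\int(|\phi_y|^2+\lambda^2y^2|\phi|^2)$ by $C(\eta^2\mathcal M+\int|\phi|^2)$. The other two then give the same bound for $(\lambda^2|\zeta|+\lambda)\int|\phi|^2$. Since $\lambda$ is large, $\lambda^2\int_{-\eta}^\eta|\phi|^2\lesssim\mathcal M$. ∎

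**Theorem 3.4 (Integrated Decay Estimate).** *For small $\epsilon>0$ and $R\ge R_\epsilon$,*
$$\frac1R\int_{2R}^{4R}E_{r\le R_0}\,d\tau\lesssim\epsilon E(R)+\mathcal T(f,\epsilon R)+e^{-2\epsilon R}E^N(0),$$
*with a constant independent of $\epsilon$.*

*Proof.* Put $\nu=e^{-\epsilon R}$ and $\delta=\nu^9$.

**Step I: Reduction to the trapped frequencies.** Use (2.3) for $y\le y_0$, and elsewhere apply (2.1) to $\Psi^{[R]}$. This controls everything except $|\Psi_t|^2+\lambda^2|\Psi|^2$ on $|y|\le\frac12$. Multiplying (1.1) by a spacetime cutoff times $\bar\Psi$ reduces the second of these terms to the first. Thus
$$\int_{2R}^{4R}E_{r\le R_0}\lesssim E(R)+e^{-cR}E^N(0)+\int_{3R/2}^{5R}\int_{-1}^1|\Psi_t|^2dy\,dt .$$
If $\lambda\delta\le1$, the last term is $O(\epsilon RE(R))$. This follows from Plancherel's theorem, Lemma 3.3 and (2.1), all applied to $\Psi^{[R]}$.

Otherwise let $\theta=(\lambda\delta)^{-1}<1$ and
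$$P_\pm\Psi(t)=\frac1\theta\int_0^\theta e^{\mp i\lambda t'}\Psi(t+t')\,dt'.$$
Decompose $1=(1-P_+)(1-P_-)+P_++(1-P_+)P_-$. The first operator has Fourier multiplier $O(\min(1,|\zeta|/\delta))$. By the same argument it contributes $O(\log(1/\delta)E(R))=O(\epsilon RE(R))$. By conjugation, it remains to prove
$$\|P_+\Psi_t(t_0)\|_{L^2(-1,1)}\lesssim\mathcal T(f,\epsilon R)^{1/2}+\nu\|f\|_N,\qquad R\le t_0\le6R. \tag{3.5}$$

**Step II: The dual solution.** Take $\phi\in C_c^\infty(-1,1)$ with $\|\phi\|_{L^2}=1$. Let $\Phi_0$ have Cauchy data $(0,\phi)$ at $t=t_0$, and put
$$\Phi(t)=\frac1\theta\int_0^\theta e^{i\lambda t'}\Phi_0(t-t')\,dt',\qquad\varphi=\Phi|_{\Sigma_0}.$$
The support of $\Phi$ lies in $|y|\le2+|t-t_0|$, so it meets $\{0\le t\le|y|\}$ in a bounded set. Conservation of the polarized energy therefore gives
$$\int P_+\Psi_t(t_0)\bar\phi\,dy=\langle f,\varphi\rangle,\qquad\|\varphi\|\le1 .$$
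Since $aU\gtrsim\lambda^2$ on $[-1,1]$,
$$\|\Phi_0(t)\|_{L^2}\le\|(-\partial_y^2+aU)^{-1/2}\phi\|_{L^2}\lesssim\lambda^{-1}.$$
Also $(\partial_t-i\lambda)\Phi=\theta^{-1}(\Phi_0(t)-e^{i\lambda\theta}\Phi_0(t-\theta))$. Writing $\Phi=e^{i\lambda(t+\gamma)}\alpha$, we get for every $t$
$$\|\alpha\|_{L^2}+\|\alpha_t\|_{L^2}\lesssim\delta,\qquad\|\alpha_y\|_{L^2}\lesssim1 .$$
Thus $J^0=|\alpha_y|^2$ and $J^1=h|\alpha_y|^2$, up to errors $O(\delta)$ in $L^1(dy)$.

Let $w=\min(1,e^{c_0(2\gamma-t)})$. For small $c_0$ we have $c_0(2h^2-1)+2h_y\ge0$, and so $w_t+hw_y+2h_yw\ge0$. Further, $w\sim1$ on $\Sigma_0$, while $w\lesssim e^{-c_0t_0}$ on the support of $\Phi(t_0)$. Integrating $w$ times (3.1) over $|y|\le t\le t_0$ gives
$$H[\varphi]\lesssim e^{-c_0t_0}+\delta t_0\lesssim\nu^8,$$
provided $9\epsilon\le c_0$ and $R$ is large.

**Step III: The pairing.** Define $s_0<0$ by $a(s_0)=\nu^4$. Let $\chi(s)$ be a cutoff equal to $0$ for $s\le s_0-1$ and to $1$ for $s\ge s_0$. Then $\|(1-\chi)f_s\|_{L^2}\lesssim\nu^2\|f\|_N$.

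On $\Sigma_0$, $\alpha$ vanishes for $y\ge6R$. Hence $a\gtrsim\nu^4$ on $\operatorname{supp}\chi\cap\operatorname{supp}\alpha$, and $\alpha_s=O(\nu^2)$ in $L^2$ there. With $\beta=i\lambda\chi\alpha$ we obtain
$$\|\chi\varphi_s-\varsigma e^{i\lambda|s|}\beta\|_{L^2}\lesssim\nu^2,\qquad\|\beta\|_{L^2}\lesssim1,\qquad\|\beta_s\|_{L^2}\lesssim1+\lambda\nu^2\lesssim\lambda\nu^2 .$$
The part of $\beta$ with frequencies $|\xi|>\lambda\nu$ therefore has norm $O(\nu)$. So
$$\Big|\int F_+\bar\beta\,ds\Big|\lesssim\mathcal T(f,\epsilon R)^{1/2}+\nu\|f\|.$$
Lemma 3.1 now gives (3.5). ∎

## 4. Decay estimate

### 4.1. Energy decay

From now on $\chi(x)$ is a fixed cutoff, equal to $1$ for $x\le1$ and supported in $x<\sqrt3=1/3M$. Put
$$D=x\partial_x,\qquad B(z)=\prod_{j=1}^\ell\frac{z-j}{z+j},\qquad\mu(z)=zB(z).$$
Functions of $D$ act on $L^2((0,\infty),dx)$ as Mellin multipliers on the line $z=-\frac12+i\xi$. Note that $|B(z)|\le1$ for $\Re z\ge0$. Define
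$$q(f,R)=\|\mu(D)(\chi f)\|_{L^2(0,1/R)} .$$

**Lemma 4.1.** *For $R\ge1$ we have $q(f,R)\lesssim\|f\|$. There is a function $f^\flat$, equal to a polynomial of degree at most $\ell$ on $x\le1/R$, with $\|f-f^\flat\|\lesssim q(f,R)$. Moreover*
$$q(f,R)\lesssim d(f,R)+R^{-1}\|f\|. \tag{4.1}$$

*Proof.* On the line, $|z-j|=|z+j+1|$. Hence $|\mu(z)|^2=|z-\ell|^2=|z|^2+\lambda^2$. So $\mu(D)$ is unitary from the space with squared norm $\int_0^\infty(|Df|^2+\lambda^2|f|^2)\,dx$ onto $L^2$. This gives the first claim.

We have
$$(D+j)^{-1}f=x^{-j}\int_0^xv^{j-1}f(v)\,dv\quad(j\ge1),\qquad(D-j)^{-1}f=-x^j\int_x^\infty v^{-j-1}f(v)\,dv\quad(j\ge0).$$
By the first formula, $G=\mu(D)(\chi f)$ on $(0,1/R)$ depends only on $f$ on that interval. It vanishes there exactly when $\prod_{j=0}^\ell(D-j)f=x^{\ell+1}\partial_x^{\ell+1}f$ does. By the second formula, $\mu(D)^{-1}(\mathbf 1_{(0,1/R)}G)$ is supported in $[0,1/R]$. Take this function to be $f-f^\flat$.

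If $\ell\ge n$, then $q$ vanishes on $\mathcal P_R$, which gives (4.1). If $\ell<n$, we may assume $R$ is large. For $e\in\mathcal P_R$, equivalence of norms on polynomials of degree at most $n$ gives $|e|_R\lesssim\|e\|$. By Lemma 2.3, $\tilde e_j=O(R^{-1}\|e\|)$ for $\ell<j\le n$. So $q(e,R)\lesssim R^{-1}\|e\|$, and (4.1) follows. ∎

**Lemma 4.2 (Approximate Huygens Principle).** *For $R\ge4$,*
$$q\big(\Psi(\tau+\tfrac32R),\tfrac12R\big)^2\le q(\Psi(\tau),R)^2+CR^{-1}E(\tau).$$

*Proof.* We may start at $\tau=0$ and assume that $\Psi$ is smooth up to $x=0$. For $x<1$, (1.2) reads
$$2D\Psi_\tau=-x(D-\ell)(D+\ell+1)\Psi+2MD(x^2D\Psi)+xW\Psi .$$
Apply $B(D)$. Use $B(D)x=xB(D+1)$ and $B(z+1)(z-\ell)(z+\ell+1)=(z+1)\mu(z)$. For $G=\mu(D)(\chi\Psi)$ we obtain, on $x<1$,
$$2G_\tau=-x(xG)'+2Mx^2b(D)G+x^2B(D+2)(x^{-1}W\chi\Psi), \tag{4.2}$$
where
$$b(z)=\frac{z\,\mu(z+2)}{\mu(z)}=\frac{z(z+1)^2(z+2)^2}{(z-\ell)(z+\ell+1)(z+1-\ell)(z+\ell+2)} .$$

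On the line, $|b|\lesssim\langle\xi\rangle$ and $|\partial_\xi b|\lesssim|b|/\langle\xi\rangle\lesssim1$. The numerator is $(i\xi)^5+O(\langle\xi\rangle^4)$. The denominator is
$$\big(\xi^2+(\ell+\tfrac12)^2\big)\big(\xi^2+(\ell+\tfrac12)^2-1-2i\xi\big),$$
whose argument is $O(\langle\xi\rangle^{-1})$. Hence $|\Re b|\lesssim1$. All these bounds are uniform in $\ell$.

Let $\rho$ be a real Schwartz function of $\log x$. Expanding $\rho$ in a Fourier integral gives $\|[b(D)^*,\rho]\|\lesssim\int|\xi\hat\rho|\,d\xi$. Therefore
$$\Big|\Re\int\rho\,b(D)G\cdot\bar G\,dx\Big|\lesssim\|G\|_{L^2}^2\int\langle\xi\rangle|\hat\rho|\,d\xi. \tag{4.3}$$

Let $w=w_0((r+\tau/2)/R)$, where $w_0$ increases smoothly from $0$ at $1$ to $1$ at $5/4$. For $0\le\tau\le3R/2$, $w$ is supported in $r\ge R/4$. Also $R^2x^2w$ ranges over translates of a bounded set of Schwartz functions of $\log x$.

Differentiate $\int w|G|^2dx$ using (4.2). The first term of (4.2) cancels the contribution of $w_\tau$, since $2w_\tau+x^2w'=0$. The second contributes $O(R^{-2}E)$ by (4.3). So does the third, since $\|B(D+2)\|\le1$. Integrate in $\tau$. Initially $w\le\mathbf 1_{r\ge R}$, and finally $w\ge\mathbf 1_{r\ge R/2}$. ∎

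**Lemma 4.3 (Solutions Vanishing in the Future).** *Let a global solution $\Phi$ vanish for $\tau\ge\tau_1\ge1$, and let $f=\Phi|_{\Sigma_0}$. Then $d(f,R)\lesssim(\tau_1/R)^{n+3/2}\|f\|$ for all $R\ge1$.*

*Proof.* We claim that $f=\sum f_jx^j$ for $x\le c/\tau_1$, with
$$|f_j|\le e^{\pi\lambda}(C\tau_1)^{j+1/2}\|f\|. \tag{4.4}$$

First let $\Phi$ be any solution with $C_c^\infty$ Cauchy data, not necessarily vanishing in the future. Put $\phi_0(\tau)=\Phi(\tau,0)-\Phi(\tau_1,0)$, where the second argument is $x=0$. The flux through null infinity is $2\int|\dot\phi_0|^2d\tau$, so $|\phi_0|\le\tau_1^{1/2}\|f\|$ on $[0,\tau_1]$. Define $\tilde\Phi=\sum\phi_j(\tau)x^j$ by
$$2(j+1)\dot\phi_{j+1}=(\mathcal L\tilde\Phi)_j,\qquad\phi_{j+1}(\tau_1)=0 .$$
Let $A_j=\sup_{[0,\tau_1]}e^{-j(\tau_1-\tau)/\tau_1}|\phi_j|$. Integration in this norm gains a factor $\tau_1/(j+1)$. So (2.7) gives
$$A_{j+1}\le C\tau_1\Big(1+\frac{\lambda^2}{(j+1)^2}\Big)\sum_{i=0}^jC^iA_{j-i}.$$
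Since $\prod_{j\ge1}(1+\lambda^2/j^2)\le e^{\pi\lambda}$, induction shows that $\phi_j$ obeys the bound (4.4). Thus $\tilde\Phi$ solves (1.2) for $x\le c/\tau_1$.

The difference $\Phi-\tilde\Phi$ has no flux through null infinity, and equals $\Phi$ at $\tau=\tau_1$. Apply the energy identity in $\{0\le\tau\le\tau_1,\ t+y\ge C\tau_1\}$. After decreasing $c$, the energy of the difference on $\Sigma_0\cap\{x\le c/\tau_1\}$ is at most $\|\Phi(\tau_1)\|^2$. Approximating the given solution, for which $\Phi(\tau_1)=0$, proves the claim.

Since $d(f,R)\le\|f\|$, we may assume that $R/\tau_1$ is large. For $\ell\ge n$, (4.4) gives
$$\|f^\sharp\|\lesssim\sum_{j>\ell}j\,|f_j|R^{-j-1/2}\lesssim(C'\tau_1/R)^{\ell+3/2}\|f\|,$$
where $e^{\pi\lambda}$ has been absorbed into $C'^{\,\ell}$. This proves the lemma in that case.

Let $\ell<n$. Integrate $(\partial_t+\partial_y)(\partial_t-\partial_y)\Phi=-aU\Phi$ along outgoing rays from $\Sigma_0$ to $\Sigma_{\tau_1}$, using $|\Phi|\lesssim\langle y\rangle^{1/2}\|f\|$. This gives
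$$|f_y|\lesssim\tau_1|y|^{1/2}e^{(y+\tau_1/2)/2M}\|f\|\qquad(y\le-\tau_1).$$
Together with (4.4), this shows that $f\in\mathcal S_R$ and $|f^\sharp|_R\lesssim(\tau_1/R)^{n+3/2}\|f\|$.

The solution $-\int_0^{\tau_1}\Phi(t+t')\,dt'$ also vanishes for $\tau\ge\tau_1$, and its datum is $f^{(1)}$ by (1.2). So $f^{(1)}$ is analytic at $0$. Iterating, all $I_i[f]$ vanish, and Lemma 2.4 finishes the proof. ∎

*Proof of Theorem 1.1.* Energies are now summed over the modes. Put
$$A(\tau)=\sup_{0\le\sigma\le\tau}(1+\sigma)^pE(\sigma),\qquad A^*(\tau)=E^N(0)+\sup_{1\le R\le\tau}R^pQ_n(R).$$
Both are finite. By (2.3), it suffices to prove $A^*\lesssim E^N(0)+A$ and $A\lesssim A^*$.

Let $f^{[\tau]}=\Psi^{[\tau]}|_{\Sigma_0}$. Put $\tau_j=2^{-j}\tau$ for $0\le j\le J$, where $1\le\tau_J<2$, and put $\tau_{J+1}=0$. The solution $\Psi^{[\tau_{j+1}]}-\Psi^{[\tau_j]}$ vanishes after $\Sigma_{\tau_j}$. Lemma 4.3, Minkowski's inequality and $p<2n+3$ give
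$$\sum_{\rm modes}d(f-f^{[\tau]},R)^2\lesssim\Big(\sum_j\Big(\frac{\tau_j}R\Big)^{n+3/2}E(\tau_{j+1})^{1/2}\Big)^2\lesssim\Big(\frac\tau R\Big)^{2n+3}\frac{A(\tau)}{\tau^p}. \tag{4.5}$$

**The inverse estimate.** Take $\tau=R$ in (4.5). Since $\sum\|f^{[R]}\|^2\le E(R)$, we get $R^p\sum d(f,R)^2\lesssim A(R)$. Lemma 3.2 gives the same bound for $\mathcal T$. Hence $A^*\lesssim E^N(0)+A$.

**The direct estimate.** Let $R=K\tau$, with $K$ and $\tau$ large. Apply Lemma 4.2 to $\Psi^{[\tau]}$, starting from $\Sigma_0$, at the successive scales $R,R/2,\dots$. Stop on reaching a scale $\rho\sim R^{1/2}$. The elapsed time $\tau_*$ lies in $[2R,3R]$, so $\Psi^{[\tau]}=\Psi$ on $\Sigma_{\tau_*}$. With (4.1),
$$S:=\sum_{\rm modes}q(\Psi(\tau_*),\rho)^2\lesssim\sum_{\rm modes}d(f^{[\tau]},R)^2+R^{-1/2}E(\tau). \tag{4.6}$$

Let $\Psi^\flat$ be the solution whose datum on $\Sigma_{\tau_*}$ is $\Psi(\tau_*)^\flat$, from Lemma 4.1 at scale $\rho$. The total energy of $\Psi-\Psi^\flat$ is $O(S)$.

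For a polynomial $P$ of degree at most $\ell$, expansion in Legendre polynomials gives $\int_0^Xx(X-x)|P'|^2\le\lambda^2\int_0^X|P|^2$. Equivalently,
$$X\int_0^Xx|P'|^2dx\le\int_0^X(x^2|P'|^2+\lambda^2|P|^2)\,dx .$$
Taking $X=1/\rho$, we find $\sum\int_0^1x|\partial_x\Psi^\flat(\tau_*)|^2dx\lesssim\rho E(\tau)$. Apply (2.4) to $\Psi^\flat$, and then return to $\Psi$ on both sides:
$$R\,E(4R)\le\int_{\tau_*}^{4R}E\lesssim RS+\rho E(\tau)+\int_{2R}^{4R}E_{r\le R_0}.$$
Insert (4.5), (4.6) and Theorem 3.4. This yields
$$(1+4R)^pE(4R)\le CK^p\big(K^{-2n-3}+\epsilon+R^{-1/2}\big)A(\tau)+C_\epsilon A^*(R).$$
Choose $K$ large, then $\epsilon$ small, and then a lower bound for $R$, so that the coefficient of $A(\tau)$ is at most $\frac12$. Bounded times are controlled by $E(0)$. Taking suprema gives $A\le\frac12A+CA^*$. ∎

*Proof of Corollary 1.2.* For (a), let $\tau\to\infty$.

For (b), suppose $Q_n\sim R^{-p}$, so that $E^N\lesssim\tau^{-p}$ by (a). Choose $p'\in(p,2n+3)$. By Theorem 1.1 and (2.3), $\sup_{\sigma\le\tau}(1+\sigma)^{p'}E(\sigma)\gtrsim\tau^{p'-p}$ for large $\tau$. The upper bound shows that times $\sigma\le c\tau$ cannot account for this if $c$ is small. Monotonicity then gives $E(c\tau)\gtrsim\tau^{-p}$. The converse is the same argument, using the monotonicity of $Q_n$.

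For (c), take $n=L$, so that $d\lesssim q$ by Lemma 4.1. We have $x^{-p/2}B(D)=B(D+p/2)x^{-p/2}$, and $\|B(D+p/2)\|\le1$ for $p\ge1$. Hence
$$R^pq(f,R)^2\le\|x^{-p/2}D(\chi f)\|_{L^2}^2\lesssim\int_1^\infty r^p|\partial_rf|^2dr+\|f\|^2 .$$
Finally, $R^p\mathcal T(f,R)\lesssim(\log\lambda)^p\|f\|^2$, because $\mathcal T=0$ for $R>\log\lambda$. ∎

### 4.2. Improved decay estimate

The Green function of $\mathcal L$ is $\mathcal G(x,x')=\phi_\infty(x_<)\phi_H(x_>)$, where $x_<$ and $x_>$ are the smaller and larger of $x,x'$. Here $\phi_H\sim x^{-\ell-1}$ is the suitably normalized solution regular at the horizon, and $\phi_\infty$ has a logarithmic singularity there. For $\ell\ge L$,
$$0<\mathcal G(x,x')\lesssim x_<^Lx_>^{-L-1}\log\frac{2x_H}{x_H-x'}. \tag{4.7}$$
The constant is uniform. Indeed $U_\ell\ge U_L$ for all but finitely many $\ell$, and then $\mathcal G_\ell\le\mathcal G_L$ by the maximum principle.

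*Proof of Theorem 1.3.*

**Step I: Energy of $T^k\psi$.** Take $n=L+k+2$, so that $p+2k<2n+3$. Let $\iota^2$ be the contribution of a given mode to $\mathbb I_{p,k+1}$. Powers of $\lambda$ only increase $m$, and $\mathcal T(e,R)\lesssim e^{-2R}\lambda^2\|e\|^2$. By Theorem 1.1 it suffices to show, for large $R$,
$$d(T^kf,R)\lesssim\lambda^C\iota\,R^{-p/2-k}. \tag{4.8}$$
Here $T^kf$ is the datum of $T^k\Psi$.

Split $f=f^{\rm far}+e_0$, where $f^{\rm far}=\chi(Rx)f$. On data supported in $x\le2/R$, (1.2) gives
$$Te=-\frac12\Big(ae'+\int_x^{2/R}Ue\,dx\Big),$$
which is supported in the same region. Thus each application of $T$ gains $R^{-1}$, at the cost of $\lambda^2$ and one derivative $D$. For $j\le k$ it follows that
$$\|T^jf^{\rm far}\|\lesssim\lambda^C\iota\,R^{-p/2-j}.$$

Let $e_j=T^je_0$, so that $\|e_j\|_N\lesssim\lambda^C\iota$ for $j\le k$. On $[0,1]$ we have $2e_{j+1}'=\mathcal Le_j$, and $e_0=0$ on $[0,1/R]$. Integrating from $0$ to a point averaged over $[\frac12,1]$ gives $|e_j(0)|\lesssim\lambda^C\iota$. By induction and Cauchy's estimates, $e_j|_{[0,1/R]}$ extends holomorphically to a fixed disc, with bound $O(\lambda^C\iota)$. Consequently $e_k^\sharp$ is $O(\lambda^C\iota R^{-n-3/2})$ in the norms of Lemma 2.4. Its part near the horizon is exponentially small, by the bound on $\|e_k\|_N$.

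Since $e_j^{(1)}=e_{j-1}$ and $I_0[e_0]=0$, we have $I_i[e_k]=0$ for $i\le k$. So the last term in Lemma 2.4 occurs only for $\ell=L$, and there $I_{k+1}[e_k]=I_0[e_0^{(1)}]$. Near $x=0$,
$$e_0^{(1)}=\phi_\infty\int\phi_H\,\mathcal De_0\,dx .$$
By Cauchy–Schwarz and $p\le2L+5$,
$$|I_{k+1}[e_k]|\lesssim\iota\Big(1+\int_{1/R}^1x^{p-2L-4}dx\Big)^{1/2}\lesssim\iota\,R^{L+5/2-p/2}.$$
Lemma 2.4 now gives (4.8).

**Step II: Gain in the interior.** We use the elliptic part of the equation, as in [3, 18]. For $\rho=2M,4M,8M,\dots$, put $[\Psi]_\rho^2=E^N_{\rho\le r\le2\rho}$. We claim that
$$[\Psi]_\rho\lesssim\sum_{\rho'}\min\Big(\frac\rho{\rho'},\frac{\rho'}\rho\Big)^{L+1/2}\rho'\,[T\Psi]_{\rho'}. \tag{4.9}$$
For the $L^2(dx)$ norm of $\Psi$ on the shell, this follows from $\Psi=\int\mathcal G\,\mathcal DT\Psi$, (4.7) and Cauchy–Schwarz. Testing (1.2) against a squared cutoff times $\bar\Psi$ upgrades it to the energy, away from the horizon. Near the horizon use (2.2), whose first term is at most $2\int w|\Psi'||T\Psi'|\,dx$ in absolute value. This proves (4.9). By Minkowski's inequality it also holds after summing over the modes.

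Suppose that $[T\Psi]_\rho\le A_0\min(1,\rho/\tau)^\beta$ for all $\rho$, with an integer $0\le\beta\le L$. Summing the geometric series in (4.9) gives
$$[\Psi]_\rho\lesssim\tau A_0\,(\rho/\tau)^{\min(\beta+1,\,L+1/2)}\qquad(\rho\le\tau).$$
Start from $T^{k+L+1}\Psi$ with $\beta=0$ and apply this $L+1$ times, using Step I for $\rho\ge\tau$. The result is
$$[T^k\Psi]_\rho\lesssim\mathbb I_{p,m}^{1/2}\,\tau^{-p/2-k}\min(1,\rho/\tau)^{L+1/2}.$$
Commuting twice with $\Omega$ and applying the Sobolev inequality on each shell gives (1.3).

**Step III: Optimality.** Take one mode with $\ell=L$ and $f=R^{(1-p)/2}\chi_0(Rx)$, where $0\le\chi_0\in C_c^\infty(1,2)$ is non-zero. Then $\mathbb I_{p,m}\le C_m$ uniformly for large $R$. By (1.2),
$$2\frac d{d\tau}\int\Psi'\chi\phi_\infty\,dx=\int\Psi\,\mathcal L(\chi\phi_\infty)\,dx .$$
The integral on the left has size $R^{(1-p)/2-L}$ at $\tau=0$, and tends to zero by Step I. The function $\mathcal L(\chi\phi_\infty)$ is supported in $3M\le r\le1$, where $\Psi$ vanishes for $\tau\le cR$. Therefore
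$$R^{(1-p)/2-L}\lesssim\int_{cR}^\infty\sup_{r\le1}|\Psi|\,d\tau .$$
Letting $R\to\infty$ rules out any uniform bound
$$\sup_{r\le1}|\psi|\le C\varepsilon(\tau)\,\tau^{-(p+2L+1)/2}\,\mathbb I_{p,m}^{1/2}.$$
We may enlarge $\varepsilon$ so that it is non-increasing. The uniform boundedness principle then gives a single solution as claimed. ∎
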